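# The Hodge numbers and the Picard scheme of the Fano surface of a q-bic threefold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be the surface of lines on a smooth $q$-bic threefold. For $q$ prime, Cheng computed $H^*(S,\mathcal O_S)$ and showed that $\operatorname{Pic}_S$ is smooth. We compute all Hodge numbers of $S$ for every prime power $q$. In particular, $\operatorname{Pic}_S$ is smooth if and only if $q$ is prime or $q=4$. For all other $q$, we also prove non-reducedness of the Picard scheme for the analogous Fano schemes of every dimension at least two.

## 1. Introduction

Let $\mathbf k$ be algebraically closed of characteristic $p>0$, and let $q=p^e$ with $e\ge1$. A smooth *$q$-bic hypersurface* is a smooth hypersurface $\sum a_{ij}x_i^qx_j=0$. It is projectively equivalent to the Fermat hypersurface of degree $q+1$. Let $S$ be the Fano scheme of lines on a smooth $q$-bic threefold, and put $h^{a,b}=\dim H^b(S,\Omega_S^a)$.

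### Previously known results

Cheng [C1, C2] proved the following for all $q$. The scheme $S$ is a smooth connected projective surface. Its cotangent bundle is $\mathcal U^\vee(q-2)$, where $\mathcal U$ is the tautological subbundle. Moreover,
$$c_2(S)=(q+1)^2(q^4-3q^3+4q^2-4q+3),$$
$$\chi(\mathcal O_S)=\tfrac1{12}(q+1)^2(5q^4-15q^3+17q^2-16q+12),$$
$$g:=\dim\operatorname{Pic}_S=\tfrac12q(q-1)(q^2+1).$$

The main theorem of [C2] is that **$h^{0,1}=g$ when $q=p$**, so that $\operatorname{Pic}_S$ is then smooth. The case of non-prime $q$ is left open there. Computer calculations in [C2, §6] on a degeneration of $S$ give the upper bounds $h^{0,1}\le106,\ 2096,\ 3231$ for $q=4,8,9$. I know of no later improvement, and of no general computation of $h^{1,0}$ or $h^{1,1}$, even for prime $q$.

### New results

Let $T_q(m)$ be the coefficient of $t^m$ in $(1+t+\dots+t^{q-1})^5$. Define a $4\times4$ matrix $M$ by
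$$M_{is}=T_p(ip-s)\quad(i\ne3),\qquad M_{3s}=0.$$
Define polynomials
$$\varepsilon_1(t)=\binom{t+1}4\frac{2(t^2+5t-9)}3,\qquad \varepsilon_3(t)=\binom{t+1}4\frac{(t-1)(t+12)}6,$$
$$\varepsilon_4(t)=\binom{t+1}4\frac{t^2+9t+12}2,$$
and put
$$R_{ij}=\sum_{r=1}^{e-1}(M^{e-r})_{i3}\,\varepsilon_j(p^r).$$

**Theorem A.** *For every prime power $q=p^e$,*
$$h^{0,1}=\tfrac12q(q-1)(q^2+1)+R_{23}+R_{14},$$
$$h^{1,0}=\tfrac1{72}(q-1)q(q+1)^2(q+2)(q+3)+\binom q4+R_{41}.$$
*The remaining Hodge numbers are given by Serre duality and*
$$h^{0,2}=\chi(\mathcal O_S)-1+h^{0,1},\qquad h^{1,1}=c_2(S)-2\chi(\mathcal O_S)+2h^{1,0}.$$

For $q=p$ the sums $R_{ij}$ are empty, and we recover Cheng's theorem by a different proof. Here are some values.

| $q$ | 2 | 3 | 4 | 8 | 9 | 16 |
|---|---|---|---|---|---|---|
| $g$ | 5 | 30 | 102 | 1820 | 2952 | 30840 |
| $h^{0,1}$ | 5 | 30 | 102 | 2020 | 3126 | 48380 |
| $h^{1,0}$ | 5 | 40 | 176 | 7090 | 13376 | 339710 |

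**Corollary B.** *$\operatorname{Pic}_S$ is smooth if and only if $q$ is prime or $q=4$. For fixed $p$, the ratio $h^{0,1}/\dim\operatorname{Pic}_S$ tends to infinity with $e$.*

*Proof.* Smoothness means $h^{0,1}=g$. This holds if $e=1$, and also if $q=4$ because $\varepsilon_j(2)=0$. Otherwise $q/p\ge3$. All terms of $R_{23}$ and $R_{14}$ are nonnegative, so
$$h^{0,1}-g\ge T_p(2p-3)\,\varepsilon_3(q/p)>0.$$
This lower bound has degree six in $q$, while $g$ has degree four. ∎

**Theorem C.** *Let $d\ge2$, and let $F$ be the Fano scheme of $(d-1)$-planes in a smooth $q$-bic hypersurface in $\mathbf P^{2d}$. If $q$ is neither prime nor $4$, then $\operatorname{Pic}_F$ is not reduced.*

The proof of Theorem C is independent of Theorem A. I do not prove a converse for $d\ge3$.

### Method and credits

Cheng degenerates $S$ to a singular surface. We instead use the Koszul resolution of $S$ in $\mathrm{Gr}(2,5)$. Splitting cohomology according to torus weights modulo $q$ makes the relevant spectral sequences degenerate, and this gives a recursion in $e$.

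The use of good filtrations for $\mathrm{SL}_2$ to study Frobenius on $\mathrm{Gr}(2,n)$ follows Raedschelders, Špenko and Van den Bergh [RŠV]. They classify Frobenius summands for $p\ge\max(n-2,3)$, and Lyle [L] studies the multiplicities. The numbers in §3 are related to such multiplicities, but we use no result of these papers. Recursions involving truncated symmetric powers also occur for the incidence correspondence [GR, KMRR]. The matrix $(T_p(ip-s))$ is a version of Holte's carries matrix [H].

We use three standard facts from [J].

* **Kempf vanishing** (II.4.5). Dominant line bundles on a flag variety have no higher cohomology.
* **Good filtrations** (II.4.13, II.4.21). Modules with a good filtration have no higher rational cohomology, and they are closed under tensor products.
* **Andersen's strong linkage principle** (II.6.13). Suppose $\lambda^++\rho$ is the dominant Weyl conjugate of $\lambda+\rho$. Then every composition factor of the cohomology of the line bundle of weight $\lambda$ has highest weight $\le\lambda^+$.

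## 2. Vanishing on the Grassmannian

Let $\dim V=5$ and $G=\mathrm{Gr}(2,V)$, with tautological sequence
$$0\to\mathcal U\to V\otimes\mathcal O\to\mathcal Q\to0.$$
Put $\delta=\wedge^2\mathcal U\cong\mathcal O(-1)$. We omit $\otimes$ before powers of $\delta$. Thus $\mathcal U^\vee\delta=\mathcal U$ and $\omega_G\cong\delta^5$.

We write $\mathcal A^{(q)}$ for pullback by the $q$-power Frobenius and $D^m$ for divided powers. Symmetric, divided and exterior powers with negative exponent are zero. Cohomology is taken on $G$ unless otherwise indicated. In §§2–3 we allow $q=1$.

Let $U$ be the standard representation of $\mathrm{GL}_2$. A representation $E$ of $\mathrm{GL}_2$ gives a bundle $E(\mathcal U)$. We say that both have *degree* $c$ if a scalar $t$ acts on $E$ by $t^c$.

On the variety of flags $L\subset\mathcal U$ with $L$ of rank one, put $\mathcal L(a,b)=L^a\otimes(\mathcal U/L)^b$. The pullback of $E(\mathcal U)$ has the same cohomology as $E(\mathcal U)$. It is filtered by the $\mathcal L(a,b)$, where $(a,b)$ runs over the weights of $E$.

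The projection $\pi$ from this flag variety to $\mathbf P^4$ is a $\mathbf P^3$-bundle with $\mathcal O_\pi(-1)=\mathcal U/L$. So for $b\ge1$,
$$R\pi_*\mathcal L(a,b)\cong D^{b-4}(V/L)\otimes\det(V/L)^{1-a}[-3].\tag{1}$$
In particular, $\mathcal L(a,b)$ has no cohomology for $1\le b\le3$. The direct image of $\mathcal L(b-m,b)$ on $G$ is $\operatorname{Sym}^m\mathcal U^\vee\,\delta^b$. Using Kempf vanishing when $b\le0$, we get
$$H^{>0}(\operatorname{Sym}^m\mathcal U^\vee\,\delta^b)=0\qquad(m\ge0,\ b\le3).\tag{2}$$

Write $\nabla_a=\operatorname{Sym}^aU$, regarded as an $\mathrm{SL}_2$-module.

**Lemma 1.** *Let $N$ be an $\mathrm{SL}_2$-module with a good filtration, and let $a,b\ge0$.*

(a) *If $a\ge q-1$, then $H^{\ge1}(\mathrm{SL}_2,U^{(q)}\otimes\nabla_a\otimes N)=0$.*

(b) *If $a+b\ge q-3$, then $H^{\ge2}(\mathrm{SL}_2,U^{(q)}\otimes\nabla_a\otimes\nabla_b\otimes N)=0$.*

*Proof.* On $\mathbf P^1$ there is an equivariant exact sequence
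$$0\to\mathcal O(a-q)\to U^{(q)}\otimes\mathcal O(a)\to\mathcal O(a+q)\to0.$$
If $a\ge q-1$, taking sections gives a good filtration of $U^{(q)}\otimes\nabla_a$. This proves (a), and it proves (b) in this case.

If $a\le q-2$, put $c=q-2-a$. We get instead
$$0\to U^{(q)}\otimes\nabla_a\to\nabla_{a+q}\to D^cU\to0.$$
The bundle $D^cU\otimes\mathcal O(b)$ is equivariantly filtered by line bundles of degree at least $b-c\ge-1$. Hence $D^cU\otimes\nabla_b$ has a good filtration. Tensoring the last sequence with $\nabla_b\otimes N$ proves (b). ∎

**Lemma 2.**

(a) *If $E$ has degree $-m$ and $k\le2$, then*
$$H^k(E(\mathcal U))\cong\bigoplus_{a_1+\dots+a_5=m,\ a_i\ge0}H^k(\mathrm{SL}_2,E\otimes\nabla_{a_1}\otimes\dots\otimes\nabla_{a_5}).$$
*In particular, $H^{\le2}(E(\mathcal U))=0$ if $E$ has positive degree.*

(b) *If every weight $(a,b)$ of $E$ satisfies $0<b<4a$, then $H^{\le3}(E(\mathcal U))=0$.*

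(c) *$H^{\le5}(\mathcal U^{\otimes a}\delta^t)=0$ for $0\le a\le2$ and $t\ge1$.*

(d) *$H^{\le4}((\mathcal U\delta)^{(q)}\otimes\mathcal E)=0$ for $\mathcal E=\mathcal U,\ \delta,\ \mathcal U\delta,\ \mathcal U^{\otimes2}\delta$.*

(e) *$H^5((\mathcal U\delta^2)^{(q)}\otimes\mathcal U\delta^2)=0$.*

*Proof.* (a) The frame bundle $P$ of $\mathcal U$ is open in $\operatorname{Hom}(U,V)$, with complement of codimension four. Thus $H^0(P,\mathcal O)=\operatorname{Sym}(U\otimes V^\vee)$ and $H^1(P,\mathcal O)=H^2(P,\mathcal O)=0$. Now use the descent spectral sequence
$$H^i(\mathrm{GL}_2,E\otimes H^l(P,\mathcal O))\Rightarrow H^{i+l}(E(\mathcal U)).$$
The $\mathrm{GL}_2$-cohomology of a module is the $\mathrm{SL}_2$-cohomology of its degree zero part.

(b) By (1), it suffices to show that $D^{b-4}(V/L)\otimes\det(V/L)^{1-a}$ has no sections on $\mathbf P^4$. A section gives a vector-valued function on the space of surjections $V\to\mathbf k^4$, homogeneous of degree $b-4a<0$. The non-surjective maps have codimension two. So this function extends to a polynomial on $\operatorname{Hom}(V,\mathbf k^4)$, and must be zero.

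(c) For $t=1$, use (1). For $t\ge2$, the Serre dual bundle $(\mathcal U^\vee)^{\otimes a}\delta^{5-t}$ is filtered by bundles as in (2).

(d) Part (b) gives the vanishing of $H^{\le3}$. Write $\mathcal E=E(\mathcal U)$, of degree $c\ge1$. By Serre duality and (a), the dual of $H^4$ is the sum of the groups
$$H^2(\mathrm{SL}_2,U^{(q)}\otimes E^\vee\otimes\nabla_{a_1}\otimes\dots\otimes\nabla_{a_5}),\qquad \textstyle\sum a_i=3q+c-10.$$
The two largest $a_i$ have sum at least $\frac25(3q-9)>q-4$. As $E^\vee$ has a good filtration, Lemma 1(b) applies.

(e) In the same way, the dual is the sum of the groups
$$H^1(\mathrm{SL}_2,U^{(q)}\otimes U\otimes\nabla_{a_1}\otimes\dots\otimes\nabla_{a_5}),\qquad \textstyle\sum a_i=5q-5.$$
Some $a_i$ is at least $q-1$, so Lemma 1(a) applies. ∎

## 3. The recursion

Fix $j\in\{1,3,4\}$, and let $\mathcal E=\mathcal E_j$ be the corresponding $\mathrm{GL}(V)$-equivariant bundle:
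$$\mathcal E_1=\mathcal U^{\otimes2}\delta,\qquad\mathcal E_3=\delta,\qquad\mathcal E_4=\mathcal Q^\vee\delta.$$
Scalars act on $\mathcal E_j$ with weight $5-j$. There is an exact sequence
$$0\to\mathcal E_4\to V^\vee\otimes\delta\to\mathcal U\to0.\tag{3}$$

For a $\mathrm{GL}(V)$-equivariant bundle $\mathcal A$, put
$$\mathbf H^k(\mathcal A)=H^k(G,\mathcal A^{(q)}\otimes\mathcal E),\qquad\mathbf h^k(\mathcal A)=\dim\mathbf H^k(\mathcal A).$$
Lemma 2(c),(d), together with (3) when $j=4$, give $\mathbf H^{\le5}(\delta^t)=0$ for $t\ge1$, and $\mathbf H^{\le4}(\mathcal U\delta)=0$. Using the tautological sequence, we obtain
$$\mathbf H^{\le5}(\delta^t)=0\quad(t\ge1),\qquad\mathbf H^{\le3}(\mathcal Q\delta)=0.\tag{4}$$

### Splitting by weights modulo $q$

Let $b\in\mathbf Z^5$ be a weight of the diagonal torus on $\mathbf H^k(\mathcal A)$. Then $\sum b_i\equiv5-j\pmod q$. Let $\bar b\in\{1,\dots,q\}^5$ be congruent to $b$ modulo $q$. We have
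$$\textstyle\sum\bar b_i=sq+5-j$$
for a unique $s\in\{1,2,3,4\}$. Call $s$ the *state* of $b$.

Grouping weights by state gives a decomposition $\mathbf H^k=\bigoplus_{s=1}^4\mathbf H^k_s$ compatible with long exact sequences. We write $\mathbf h^k_s$ for the dimensions. If $W$ is a representation of $\mathrm{GL}(V)$, the weights of $W^{(q)}$ are divisible by $q$, so
$$\mathbf H_s^k(W\otimes\mathcal A)=W^{(q)}\otimes\mathbf H^k_s(\mathcal A).$$

**Lemma 3.** *$\mathbf H^*_s(\wedge^a\mathcal U\otimes\wedge^c\mathcal Q)=0$ unless $s=a+c$. In particular, $\mathbf H^*(\mathcal O)=0$.*

*Proof.* Pull $(\wedge^a\mathcal U\otimes\wedge^c\mathcal Q)^{(q)}\otimes\mathcal E$ back to the full flag variety. It is filtered by line bundles of weights $\lambda=(\nu_1,\nu_2,\nu_3,\mu_1,\mu_2)$, where the $\nu_i$ refer to $\mathcal Q$ and the $\mu_i$ to $\mathcal U$. For each of the three choices of $\mathcal E$,
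$$-1\le\nu_i\le q,\qquad1\le\mu_i\le q+3.$$
With $\rho=(4,3,2,1,0)$, all entries of $\lambda+\rho$ lie in $[1,q+4]$. Hence $\lambda^+_1\le q$ and $\lambda_5^+\ge1$.

By strong linkage, the highest weight $\kappa$ of any composition factor of the cohomology has $\kappa_1\le q$ and $\kappa_5\ge1$. So every weight $b$ of the cohomology lies in $\{1,\dots,q\}^5$. Thus $b=\bar b$, and $\sum b_i=(a+c)q+5-j$. ∎

Put $n(m)=\dim D^mV$. The Koszul resolution of $\operatorname{Sym}^m\mathcal U^\vee$ has the term $\operatorname{Sym}^{m-i}V^\vee\otimes\wedge^i\mathcal Q^\vee$ in degree $-i$. Here
$$\wedge^i\mathcal Q^\vee=(\det V)^{-1}\otimes\wedge^{3-i}\mathcal Q\,\delta.$$
Dually, $D^m\mathcal U$ has a right resolution with $D^{m-i}V\otimes\wedge^i\mathcal Q$ in degree $i$.

We use these two resolutions, and also their twists by $\delta^{-1}$ and $\delta$ respectively. By Lemma 3, at most one term of each has cohomology in a given state. Therefore
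$$\mathbf h_s^k(D^m\mathcal U)=n(m-s)\,\mathbf h^{k-s}(\wedge^s\mathcal Q),\tag{5}$$
$$\mathbf h_s^k(D^{m-2}\mathcal U\,\delta)=n(m-s)\,\mathbf h^{k-s+2}(\wedge^{s-2}\mathcal Q\,\delta),\tag{6}$$
$$\mathbf h_s^k(\operatorname{Sym}^m\mathcal U^\vee)=n(m-5+s)\,\mathbf h^{k+5-s}(\wedge^{s-2}\mathcal Q\,\delta),\tag{7}$$
$$\mathbf h_s^k(\operatorname{Sym}^{m-2}\mathcal U^\vee\,\delta^{-1})=n(m-5+s)\,\mathbf h^{k+3-s}(\wedge^s\mathcal Q).\tag{8}$$

Define four numbers $x_s=x_s(q)=x_s(q;\mathcal E_j)$ by
$$x_1=\mathbf h^2(\mathcal Q),\quad x_2=\mathbf h^1(\wedge^2\mathcal Q),\quad x_3=\mathbf h^0(\wedge^3\mathcal Q),\quad x_4=\mathbf h^2(\wedge^2\mathcal Q\,\delta).$$
By (5) and (7),
$$\mathbf h^3(\mathcal U)=x_1,\qquad\mathbf h^3(D^2\mathcal U)=5x_1+x_2,\qquad\mathbf h^1(\mathcal U^\vee)=x_4.\tag{9}$$

**Proposition 4.** *For $i=1,2,4$,*
$$x_i(pq)=\sum_{s=1}^4T_p(ip-s)\,x_s(q).$$

*Proof.* For $i=1,2$, consider the equivariant map $f\mapsto df/(y\,dx-x\,dy)$ on binary forms of degree $ip$. It sends $x^ay^b$ to $a\,x^{a-1}y^{b-1}$. Its kernel consists of the $p$-th powers. It is surjective for $i=1$, and its cokernel is spanned by $x^{p-1}y^{p-1}$ for $i=2$. This gives exact sequences
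$$0\to(\operatorname{Sym}^i\mathcal U^\vee)^{(p)}\to\operatorname{Sym}^{ip}\mathcal U^\vee\to\operatorname{Sym}^{ip-2}\mathcal U^\vee\,\delta^{-1}\to\mathcal Z_i^\vee\to0,\tag{10}$$
where $\mathcal Z_1=0$ and $\mathcal Z_2=\delta^p$.

*The cases $i=1,2$.* Split the dual of (10) into
$$0\to\mathcal Z_i\to D^{ip-2}\mathcal U\,\delta\to\mathcal N_i\to0,$$
$$0\to\mathcal N_i\to D^{ip}\mathcal U\to(D^i\mathcal U)^{(p)}\to0.$$
By (4), $\mathbf H_s^k(\mathcal N_i)=\mathbf H_s^k(D^{ip-2}\mathcal U\,\delta)$ for $k\le4$.

If $s\le3$, these groups vanish by (6) and (4). Then (5) gives
$$\mathbf h^3_s((D^i\mathcal U)^{(p)})=\mathbf h_s^3(D^{ip}\mathcal U)=n(ip-s)\,x_s.$$
If $s=4$, then $\mathbf H_4^*(D^{ip}\mathcal U)=0$ by (5), and (6) gives
$$\mathbf h^3_4((D^i\mathcal U)^{(p)})=\mathbf h_4^4(\mathcal N_i)=n(ip-4)\,x_4.$$
Sum over $s$, and apply (9) with $pq$ in place of $q$:
$$x_1(pq)=\sum_sn(p-s)\,x_s,\qquad5x_1(pq)+x_2(pq)=\sum_sn(2p-s)\,x_s.$$
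These are the required formulas, because $T_p(p-s)=n(p-s)$ and $T_p(2p-s)=n(2p-s)-5n(p-s)$.

*The case $i=4$.* Use the short exact sequence (10) for $i=1$. If $s\le3$, then $\mathbf H_s^{\le1}(\operatorname{Sym}^p\mathcal U^\vee)=0$ by (7) and (4). So (8) gives
$$\mathbf h_s^1(\mathcal U^{\vee(p)})=\mathbf h^0_s(\operatorname{Sym}^{p-2}\mathcal U^\vee\,\delta^{-1})=n(p-5+s)\,x_s.$$
If $s=4$, the groups in (8) vanish, and (7) gives $\mathbf h^1_4(\mathcal U^{\vee(p)})=n(p-1)\,x_4$. Finally,
$$n(p-5+s)=T_p(p-5+s)=T_p(4p-s).$$
Summing over $s$ and applying (9) finishes the proof. ∎

**Proposition 5.** *For $q=p^e$ and $i=1,2,4$,*
$$x_i(q;\mathcal E_j)=T_q(iq-j)+R_{ij}.$$

*Proof.* For $q=1$, every weight has state $j$. So $x_s(1)=0$ for $s\ne j$, by Lemma 3. Also $x_j(1)=1$:

* For $j=3$, this number is $h^0(\mathcal O_G)$.
* For $j=4$, it is $h^1(\mathcal U\otimes\mathcal Q^\vee)=h^1(\Omega^1_G)$, by (9).
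* For $j=1$, it is $h^3(\mathcal U^{\otimes3}\delta)$. In (1), only the weight $(1,4)$ contributes. It has multiplicity one and contributes $\mathcal O_{\mathbf P^4}[-3]$.

Thus the vector $x(1)$ is the standard basis vector $\mathbf e_j$.

Next, $x_3(q)=h^0(\mathcal E_j\delta^{-q})$. For $q\ge2$ this bundle has no higher cohomology, by (2) if $j=1,3$ and by Kempf vanishing if $j=4$. So $x_3(q)$ is given by Weyl's dimension formula. The highest weights, relative to $V^\vee$, are $(q-1,q-3)$ and $(q-2,q-2)$ for $j=1$, then $(q-1,q-1)$ for $j=3$, and $(q-1,q-1,1)$ for $j=4$. This gives
$$x_3(q)=\begin{cases}(q-1)q(q+1)(q+2)(2q^2+2q-9)/72,&j=1,\\ q(q+1)^2(q+2)^2(q+3)/144,&j=3,\\ (q-1)q(q+1)(q+2)^2(q+3)/48,&j=4.\end{cases}$$
On the other hand,
$$T_q(3q-j)=T_q(2q-5+j)=\binom{2q-1+j}4-5\binom{q-1+j}4.$$
Subtracting gives
$$x_3(q)-T_q(3q-j)=\varepsilon_j(q).\tag{11}$$

Let $C(q)=(T_q(iq-s))_{1\le i,s\le4}$. Then $C(1)$ is the identity, and $C(pq)=C(p)C(q)$. To see the latter, write $a\in\{0,\dots,pq-1\}^5$ as $a'+qa''$ with $a'\in\{0,\dots,q-1\}^5$. The entries of $a$ sum to $ipq-l$ exactly when those of $a'$ sum to $sq-l$ and those of $a''$ sum to $ip-s$, for some $s$. For $1\le l\le4$, necessarily $1\le s\le4$.

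Put $y(q)=x(q)-C(q)\mathbf e_j$. Then $y(1)=0$, and Proposition 4 and (11) give
$$y(pq)=My(q)+\varepsilon_j(pq)\,\mathbf e_3.$$
Hence $y(p^e)=\sum_{r=1}^e\varepsilon_j(p^r)M^{e-r}\mathbf e_3$. For $i\ne3$, its $i$-th coordinate is $R_{ij}$. ∎

## 4. Proof of Theorem A

Let $\beta:V^{(q)}\otimes V\to\mathbf k$ be the nondegenerate form defining the threefold. The surface $S\subset G$ is the zero scheme of its restriction to $K_1=\mathcal U^{(q)}\otimes\mathcal U$ [C1, §1]. As $S$ has codimension four, the bundles $K_i=\wedge^iK_1$ resolve $\mathcal O_S$. We have
$$K_3=(\mathcal U\delta)^{(q)}\otimes\mathcal U\delta,\qquad K_4=\delta^{2q+2}.$$
In every characteristic there are exact sequences
$$0\to(D^2\mathcal U)^{(q)}\otimes\delta\to K_2\to\operatorname{Sym}^2\mathcal U\,\delta^q\to0,\tag{12}$$
$$0\to D^2\mathcal U\to\mathcal U\otimes V\to\wedge^2V\otimes\mathcal O\to\wedge^2\mathcal Q\to0.\tag{13}$$
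The first map in (12) is $a^{[2]}\otimes(b\wedge b')\mapsto(a\otimes b)\wedge(a\otimes b')$.

### The structure sheaf

Consider the spectral sequence $E_1^{-i,k}=H^k(K_i)\Rightarrow H^{k-i}(S,\mathcal O_S)$. We have $H^{>0}(\mathcal O_G)=0$, and Lemma 2 gives
$$H^{\le2}(K_1)=H^{\le2}(K_2)=H^{\le4}(K_3)=H^{\le5}(K_4)=0.$$
Therefore
$$H^1(S,\mathcal O_S)=\ker\big(H^3(K_2)\to H^3(K_1)\big).$$

By Lemma 2(b), the last bundle in (12) has $H^{\le3}=0$. So we may replace $K_2$ by $(D^2\mathcal U)^{(q)}\otimes\delta$. On this subbundle the Koszul differential is
$$a^{[2]}\otimes(b\wedge b')\longmapsto a\otimes\big(\beta(a,b)b'-\beta(a,b')b\big).$$
It factors as
$$(D^2\mathcal U)^{(q)}\otimes\delta\xrightarrow{\ u\ }(\mathcal U\otimes V)^{(q)}\otimes\delta\ \cong\ \mathcal U^{(q)}\otimes V^\vee\otimes\delta\xrightarrow{\ v\ }\mathcal U^{(q)}\otimes\mathcal U.$$
Here $u$ comes from (13), the isomorphism comes from $\beta$, and $v$ comes from (3).

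Apply §3 with $\mathcal E=\mathcal E_3$. By Lemma 3, the last two bundles of (13) have no cohomology in state 1. So $H^3(u)$ is an isomorphism in state 1. Its target lies entirely in state 1, again by Lemma 3. Hence $H^3(u)$ is surjective, and by (9) its kernel has dimension $x_2(q;\mathcal E_3)$.

Since $H^2(K_1)=0$, the kernel of $H^3(v)$ is $H^3(\mathcal U^{(q)}\otimes\mathcal E_4)$, of dimension $x_1(q;\mathcal E_4)$. Proposition 5 now gives
$$h^{0,1}=x_2(q;\mathcal E_3)+x_1(q;\mathcal E_4)=T_q(2q-3)+T_q(q-4)+R_{23}+R_{14}.$$
This is the first formula of Theorem A, because
$$T_q(2q-3)+T_q(q-4)=\binom{2q+1}4-5\binom{q+1}4+\binom q4=\tfrac12q(q-1)(q^2+1).$$

### One-forms

We have $\Omega^1_S\cong\mathcal W|_S$, where $\mathcal W=\mathcal U\delta^{1-q}$. Consider the spectral sequence
$$E_1^{-i,k}=H^k(K_i\otimes\mathcal W)\Rightarrow H^{k-i}(S,\Omega_S^1).$$
Its columns are as follows.

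* By (2), $\mathcal W$ has no higher cohomology. Weyl's formula for $(q-1,q-2)$ gives $h^0(\mathcal W)=(q-1)q(q+1)^2(q+2)(q+3)/72$.
* The bundle $K_1\otimes\mathcal W=\mathcal U^{\vee(q)}\otimes\mathcal E_1$ has $h^1=x_4(q;\mathcal E_1)$. It has no sections, by Lemma 2(a). Indeed, $U^{(q)}$ is simple of highest weight $q$, while $U^{\otimes2}\otimes\bigotimes_i\nabla_{a_i}$ with $\sum a_i=q-4$ has weights at most $q-2$.
* The bundles $K_2\otimes\mathcal W$ and $K_3\otimes\mathcal W$ have positive degree, so they have $H^{\le2}=0$.
* The bundle $K_4\otimes\mathcal W=\mathcal U\delta^{q+3}$ has $H^{\le5}=0$.

**Claim.** *The map $H^3(K_3\otimes\mathcal W)\to H^3(K_2\otimes\mathcal W)$ is injective.*

Identify $K_i$ with $K_4\otimes\wedge^{4-i}K_1^\vee$. Up to sign, the differential becomes wedge product with $\beta$. Compose it with the natural projection $\wedge^2K_1^\vee\to(\operatorname{Sym}^2\mathcal U^\vee)^{(q)}\otimes\delta^{-1}$. With $\mathcal F=\mathcal U\delta^2$, the composite factors, up to sign, as
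$$\mathcal U^{(q)}\otimes\mathcal U\otimes\mathcal F\xrightarrow{\ u'\ }\mathcal U^{(q)}\otimes V\otimes\mathcal F\ \cong\ (\mathcal U\otimes V^\vee)^{(q)}\otimes\mathcal F\xrightarrow{\ v'\ }(\operatorname{Sym}^2\mathcal U^\vee\,\delta)^{(q)}\otimes\mathcal F.$$
Here $u'$ is the tautological inclusion and the isomorphism comes from $\beta$. The map $v'$ comes from the dual of (13), twisted by $\delta$:
$$0\to\mathcal Q\delta^2\to\wedge^2V^\vee\otimes\delta\to\mathcal U\otimes V^\vee\to\operatorname{Sym}^2\mathcal U^\vee\,\delta\to0.\tag{14}$$

The kernel of $H^3(u')$ is a quotient of $H^2(\mathcal U^{(q)}\otimes\mathcal U\otimes\mathcal Q\delta^2)$. Tensor (14) with $\mathcal U^{(q)}\otimes\mathcal U$. The three terms on the right then have $H^{\le2}=0$ by Lemma 2(a), so this group vanishes.

Let $\mathcal N$ be the image of the middle map of (14). The kernel of $H^3(v')$ is a quotient of $H^3(\mathcal N^{(q)}\otimes\mathcal F)$. By Lemma 2(c), the connecting maps give injections
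$$H^3(\mathcal N^{(q)}\otimes\mathcal F)\hookrightarrow H^4((\mathcal Q\delta^2)^{(q)}\otimes\mathcal F)\hookrightarrow H^5((\mathcal U\delta^2)^{(q)}\otimes\mathcal F).$$
The last group vanishes by Lemma 2(e). This proves the claim.

In total degree zero, only $E_1^{0,0}$ and $E_1^{-1,1}$ remain, and no nonzero differential enters or leaves them. Hence
$$h^{1,0}=h^0(\mathcal W)+x_4(q;\mathcal E_1)=h^0(\mathcal W)+T_q(4q-1)+R_{41}.$$
Since $T_q(4q-1)=T_q(q-4)=\binom q4$, this is the second formula.

The formulas for $h^{0,2}$ and $h^{1,1}$ follow from Serre duality and the identity $c_2(S)=2\chi(\mathcal O_S)-\chi(\Omega_S^1)$. ∎

## 5. Proof of Theorem C

By [C1, Theorem B and the discussion following it], $F$ is a smooth irreducible projective variety of dimension $d$, with first Betti number $q(q^{2d}-1)/(q+1)$. We find an automorphism with distinct eigenvalues on $\operatorname{Lie}(\operatorname{Pic}^0_{F,\mathrm{red}})$ but with a repeated eigenvalue on $H^1(F,\mathcal O_F)$.

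Now $V$ has dimension $2d+1$, and $\mathcal U,\mathcal Q$ are the tautological bundles on $\mathrm{Gr}(d,V)$. Write the hypersurface as
$$\textstyle\sum_{i=1}^d(s_i^qz_i+z_i^qs_i)=y^{q+1}.$$
Let $F^\circ$ be the open set where the Plücker coordinate $\Delta=s_1\wedge\dots\wedge s_d$ is nonzero. There $\mathcal U$ has a basis $u_1,\dots,u_d$ with $s_j(u_i)=\delta_{ij}$. Put $y_i=y(u_i)$ and $z_{ij}=z_j(u_i)$. The equations of $F^\circ$ are
$$z_{ij}^q+z_{ji}=y_i^qy_j.\tag{15}$$
So $\mathcal O(F^\circ)$ is free over $\mathbf k[y_1,\dots,y_d]$, with basis the monomials in the $z_{ij}$ having all exponents less than $q$.

Write $\mathbf y$ for the column $(y_i)$, put $Z=(z_{ij})$, and let $*$ denote transposition combined with entrywise $q$-th power. Isometries of $V$ induce the following automorphisms of $F$:
$$(\mathbf y,Z)\mapsto(\gamma\mathbf y,\gamma Z\gamma^*)\quad\text{for }\gamma\in\mathrm{GL}_d(\mathbf F_{q^2}),$$
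$$(\mathbf y,Z)\mapsto(\mathbf y,Z+B)\quad\text{for }B+B^*=0.$$
Fix a generator $\gamma$ of a subgroup $\Gamma\cong\mathbf F_{q^{2d}}^\times$ of $\mathrm{GL}_d(\mathbf F_{q^2})$ given by field multiplication.

**Step 1: distinct eigenvalues.** In this step $H^1$ denotes étale cohomology with coefficients in $\overline{\mathbf Q}_\ell$. Let $C$ be the smooth projective curve $z^q+z=y^{q+1}$, of genus $q(q-1)/2>0$.

A nonzero row vector $v\in\mathbf F_{q^2}^d$ gives a dominant map $(v\mathbf y,vZv^*):F^\circ\to C$. It extends to $F$ because $C$ embeds in its Jacobian. It therefore embeds $H^1(C)$ in $H^1(F)$, with image $H_v$ depending only on the line spanned by $v$.

The translations $B$ act on $H_v$ through the $\mathbf F_q$-linear map $B\mapsto vBv^*$, whose image is the one-dimensional space $\{c:c^q+c=0\}$. They have no invariants on $H_v$, since the quotient of $C$ by these translations is $\mathbf P^1$. Distinct lines give distinct hyperplanes as kernels, and hence disjoint sets of characters. So the sum of the $H_v$ is direct. Its dimension is
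$$q(q-1)\frac{q^{2d}-1}{q^2-1}=\dim H^1(F).$$

The group $\Gamma$ permutes the lines transitively, with stabilizer $\mathbf F_{q^2}^\times$. Thus $H^1(F)$ is induced from the representation of $\mathbf F_{q^2}^\times$ on $H^1(C)$, where $\lambda$ acts by $(y,z)\mapsto(\lambda y,\lambda^{q+1}z)$.

By the Lefschetz formula, an element $\lambda\ne1$ has trace $1-q$ on $H^1(C)$ if $\lambda^{q+1}=1$, and trace $0$ otherwise. So $H^1(C)$ is the regular representation minus the regular representation of the quotient $\mathbf F_q^\times$. It is multiplicity-free. Since $\Gamma$ is abelian, $H^1(F)$ is multiplicity-free as well.

It follows that the characteristic polynomial of $\gamma$ on the abelian variety $A=\operatorname{Pic}^0_{F,\mathrm{red}}$ divides $t^{|\Gamma|}-1$. Its reduction modulo $p$ is the characteristic polynomial on $H^1_{\mathrm{dR}}(A)$, and is separable because $p\nmid|\Gamma|$. Hence $\gamma$ has distinct eigenvalues on $\operatorname{Lie}A$.

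**Step 2: a repeated eigenvalue.** Differentiating the equations of $F$ gives $T_F=\mathcal U^\vee\otimes\mathcal K$, where
$$\mathcal K=\ker(\mathcal Q\to\mathcal U^{(q)\vee})\cong\mathcal O_F(1-q).$$
The isomorphism is obtained by taking determinants.

By (15), $du_j=w\,dy_j$, where $w$ has coordinates $s_i=0$, $y=1$, $z_i=y_i^q$. The generator $w$ of $\mathcal K|_{F^\circ}$ corresponds to $\pm\Delta^{1-q}$. So, under $\Omega^1_F\cong\mathcal U(q-1)$,
$$dy_j=\pm(u_j\Delta)\,\Delta^{q-2}.$$
Here $u_j\Delta$ is the global section $\pm\bigwedge_{i\ne j}s_i$ of $\mathcal U(1)=\wedge^{d-1}\mathcal U^\vee$. Thus each $dy_j$ is a global form divisible by $\Delta^{q-2}$.

Let $\eta\ne0$ be a $\gamma$-eigenvector in the span of the $dy_j$. Take Plücker coordinates $[\,\cdots]$ with respect to a $\gamma$-eigenbasis of $V$. Let $I=\{5,\dots,d+2\}$, which is empty if $d=2$. The functions
$$f_1=[12I][34I]/\Delta^2,\qquad f_2=[13I][24I]/\Delta^2$$
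are $\gamma$-eigenvectors with the same eigenvalue. They are linearly independent polynomials in the $y_i$ and $z_{ij}$, of degree at most $2<q$ in each $z_{ij}$. So they remain independent on $F^\circ$.

The hypothesis on $q$ gives $q\ge3p$, and hence $2p\le q-2$. Therefore $f_1^p\eta$ and $f_2^p\eta$ are independent global forms with the same eigenvalue. They are exact on $F^\circ$, so they are closed and killed by the Cartier operator on all of $F$. They are thus sections of $d\mathcal O_F$.

The sequence
$$0\to\mathcal O_F\xrightarrow{\,f\mapsto f^p\,}\mathcal O_F\to d\mathcal O_F\to0$$
gives an equivariant semilinear injection $H^0(F,d\mathcal O_F)\hookrightarrow H^1(F,\mathcal O_F)$. So $\gamma$ has a repeated eigenvalue on $H^1(F,\mathcal O_F)=\operatorname{Lie}(\operatorname{Pic}_F)$. By Step 1 this space is larger than $\operatorname{Lie}A$, and $\operatorname{Pic}_F$ is not reduced. ∎
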